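\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\convdist}{\stackrel{\mathrm{d}}{\longrightarrow}}
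\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\title[Globally centered discrete snakes]{A short proof of the scaling limit for globally centered discrete snakes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80, 60F17, 60C05}
\keywords{Discrete snakes, branching random walks, branching processes, random trees}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Addario-Berry, Donderwinkel, Goldschmidt and Mitchell that globally centered discrete snakes on size-conditioned critical Bienaym\'e trees converge to the Brownian snake. Tightness is deduced from one recursive inequality for the maximum displacement of the unconditioned branching random walk, and the displacements are never truncated. The argument needs only a finite variance for the offspring distribution. This answers a question of those authors, who assumed a finite third moment. We also obtain convergence of the finite-dimensional distributions at deterministic times, and not only at random ones.
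\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=(\mu_d)_{d\ge0}$ be an offspring distribution with mean $1$ and variance $\sigma^2\in(0,\infty)$, whose support has greatest common divisor $1$, and let $\xi$ have law $\mu$. For each $d\ge1$, let $Y_d=(Y_{d,1},\dots,Y_{d,d})$ be a random vector, independent of $\xi$, with an arbitrary law $\nu_d$. Take a Bienaym\'e tree $\rT_n$ with offspring distribution $\mu$, conditioned to have $n$ vertices, and place its root at $0\in\R$. Independently for different vertices, displace the children of a vertex with $d$ children from their parent by a copy of $Y_d$. We are interested in the heights and spatial locations seen during a traversal of the tree. Together these form the \emph{head of the discrete snake}.

The limit object is the head $(\mathbf e,\mathbf r)$ of Le Gall's Brownian snake \cite{LG93}. Here $\mathbf e$ is a normalised Brownian excursion and, given $\mathbf e$, the process $\mathbf r$ is continuous, centered and Gaussian, with $\mathrm{cov}(\mathbf r_s,\mathbf r_t)=\min_{[s,t]}\mathbf e$ for $0\le s\le t\le1$.

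The displacements enter the hypotheses through two objects. The first is the step $X$ along a typical lineage, whose law is
\begin{equation}\label{eq:X}
\p{X\in\cdot}=\sum_{d\ge1}\mu_d\sum_{j=1}^d\p{Y_{d,j}\in\cdot}.
\end{equation}
Thus $X$ is the displacement of a uniform child of a vertex with a size-biased number of children; it is written $Y_{\bar\xi,U_{\bar\xi}}$ in \cite{ADGM}. The snake is \emph{globally centered} if $\bE[X]=0$. The second is the tail of the largest displacement in a family,
\[
p(y)=\p{|Y_{\xi,j}|>y\text{ for some }1\le j\le\xi}.
\]

\subsection{Main result}

Write $H_n$ and $R_n$ for the heights and the locations of the vertices of $\rT_n$ in depth-first order, and $\widetilde H_n$ and $\widetilde R_n$ for the same quantities in contour order. All four are interpolated linearly; Section~\ref{sec:encodings} has the definitions. As in \cite{ADGM}, convergence of \emph{random finite-dimensional distributions} means that, for each $k$, the values at the order statistics of $k$ independent uniform times in $[0,1]$, independent of the processes, converge jointly in distribution.

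\begin{thm}\label{thm:main}
Let $\mu$ be as above, and suppose that
\begin{equation}\tag*{[A1]}
\bE[X]=0\quad\text{and}\quad\beta^2:=\bE[X^2]<\infty.
\end{equation}
Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
\left(\frac{H_n(nt)}{\sqrt n},\frac{R_n(nt)}{n^{1/4}},\frac{\widetilde H_n(2nt)}{\sqrt n},\frac{\widetilde R_n(2nt)}{n^{1/4}}\right)_{0\le t\le1}
\convdist
\left(\frac2\sigma\mathbf e_t,\beta\sqrt{\frac2\sigma}\mathbf r_t,\frac2\sigma\mathbf e_t,\beta\sqrt{\frac2\sigma}\mathbf r_t\right)_{0\le t\le1}
\end{equation}
in the sense of finite-dimensional distributions, and also of random finite-dimensional distributions. If moreover
\begin{equation}\tag*{[A2$'$]}
p(y)=o(y^{-4})\quad\text{as }y\to\infty,
\end{equation}
then \eqref{eq:main} holds in $\mathbf C([0,1],\R^4)$ with the uniform topology.
\end{thm}

The first assertion is Corollary~\ref{cor:fdd}, and the second follows from it and Proposition~\ref{prop:tight}.

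Theorem~\ref{thm:main} contains the main theorem of Addario-Berry, Donderwinkel, Goldschmidt and Mitchell \cite[Theorem 1.1]{ADGM}. There the first assertion is stated for random times, and the second under the hypothesis [A2], which consists of [A2$'$] together with $\bE[\xi^3]<\infty$. The authors leave open whether the third moment is needed, and Theorem~\ref{thm:main} shows that it is not. They prove that [A2$'$] is necessary for uniform convergence \cite[Proposition 1.2]{ADGM}. No result of \cite{ADGM} is used in our proof.

\subsection{Related work}

For independent and identically distributed displacements, Theorem~\ref{thm:main} was proved by Janson and Marckert \cite{JM} when $\mu$ has an exponential moment, and by Marzouk \cite{Marzouk} in general. Their tightness arguments combine a truncation with H\"older estimates for the tree and Kolmogorov's continuity criterion. Duquesne and Rebei \cite{DR} treat dependent siblings and general L\'evy trees by a coupling method. In all three works the Brownian snake limit is obtained for displacements that are centered conditionally on the tree, which global centering does not guarantee.

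Global centering was introduced by Marckert \cite{Marckert}, who proved \eqref{eq:main} for bounded offspring distributions and displacements with more than four moments. The closest work to ours is of course \cite{ADGM}. Its proof identifies the limit through a discrete line-breaking construction. For tightness, it splits the displacements into three ranges and controls the smallest range by an induction on $n$ in the style of Haas and Miermont \cite{HM}, using a refined local limit theorem.

Our argument is closer to the study of the maximum of an unconditioned critical branching random walk. Lalley and Shao \cite{LS} showed that the tail of this maximum is asymptotic to a multiple of $x^{-2}$. Leh\'ericy \cite{Leh} extended their result to the hypotheses [A1] and [A2$'$] with $\beta>0$, and also announced future work on multitype snakes under weak moment conditions. His theorem implies our Lemma~\ref{lem:arm}. We need only the upper bound, and we prove it in a few lines by induction on scales. This type of induction was used for the one-arm probability in percolation by Kozma and Nachmias \cite{KN}, and for branching random walks by Hulshof \cite{Hulshof}.

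Two other ingredients are adapted from earlier work. Comparing lineages with independent size-biased variables, as in Section~\ref{sec:fdd}, is central to both \cite{Marckert} and \cite{ADGM}. Removing the conditioning by exploring part of the tree from each end, as in Lemma~\ref{lem:transfer}, is a device used for contour processes by Le Gall \cite{LG10} and Kortchemski \cite{Kor}.

\subsection{Overview of the proof}

Like \cite{ADGM}, we use the known convergence of the tree itself. This and the three other classical results that we need are stated in the appendix.

In Section~\ref{sec:fdd} we condition on the shape of the subtree spanned by $k$ given vertices. The degrees and displacements along this subtree are then independent, up to a density which tends to $1$ by the law of large numbers. The central limit theorem gives the finite-dimensional distributions.

For tightness, we must rule out a lineage that moves by $\eps n^{1/4}$ within $\delta\sqrt n$ generations. In Section~\ref{sec:tight} we pass to the unconditioned tree, at the cost of a factor $\sqrt n$, and cut that tree into $O(1/\delta)$ layers of depth $\delta\sqrt n$. In Section~\ref{sec:max} we show that each layer contains such a lineage with probability $O(\delta^2/\sqrt n)$. The total is $O(\delta)$, as required.

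\subsection{Asymptotic notation}

The letter $C$ denotes a finite constant that depends only on $\mu$ and $(\nu_d)_{d\ge1}$ and may change from line to line; $C_t$ may also depend on $t$. We write $Z_n=O_\bP(a_n)$ if $(Z_n/a_n)_n$ is tight, and $Z_n=o_\bP(a_n)$ if $Z_n/a_n\to0$ in probability. Throughout, $n$ is large enough for $\rT_n$ to be defined, and [A1] is in force.

\section{Trees, branching random walks, and their encodings}

\subsection{Branching random walks}

Let $\cU=\bigcup_{h\ge0}\N^h$ be the Ulam--Harris tree, with root $\emptyset$ and with its lexicographic order. We write $|v|$ for the height of $v$, $\dist$ for the graph distance, and $v\wedge w$ for the most recent common ancestor of $v$ and $w$. Every vertex counts as one of its own ancestors, and $u\prec v$ means that $u$ is a strict ancestor of $v$.

Let $(\xi_u,Y^{(u)})_{u\in\cU}$ be independent copies of $(\xi,Y_\xi)$, where $Y_0$ is the empty vector. Define a tree $\rT\subset\cU$ and locations $\ell$ as follows. The root is in $\rT$ and $\ell(\emptyset)=0$. The children of $u\in\rT$ are the words $uj$ with $1\le j\le\xi_u$, and $\ell(uj)=\ell(u)+Y^{(u)}_j$. We write $\bT=(\rT,\ell)$, and $\bT_n=(\rT_n,\ell)$ for $\bT$ conditioned on $|\rT|=n$. The largest height in a tree is denoted by $\hgt(\cdot)$. The \emph{trajectory} $\Phi(v)\in\R^{|v|+1}$ of a vertex $v$ lists the locations of its ancestors, from the root to $v$.

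For $v\in\cU$, the variables $(\xi_{vu},Y^{(vu)})_{u\in\cU}$ define a copy of $\bT$, which we call the \emph{copy rooted at $v$}. It is independent of the event $\{v\in\rT\}$ and of the trajectory of $v$.

Let $(S_h)_{h\ge0}$ be a random walk started at $0$ with steps distributed as $X$. Summing over the letters of $v$ one at a time and using \eqref{eq:X}, we get the usual many-to-one formula
\begin{equation}\label{eq:many}
\sum_{|v|=h}\p{v\in\rT,\ \Phi(v)\in B}=\p{(S_0,\dots,S_h)\in B}
\end{equation}
for Borel sets $B\subset\R^{h+1}$. In particular, every generation of $\rT$ has expected size $1$. By Kolmogorov's maximal inequality,
\begin{equation}\label{eq:kolm}
\p{\max_{i\le h}|S_i|>x}\le\frac{\beta^2h}{x^2}\qquad\text{for all real }h,x>0.
\end{equation}

\subsection{Height and contour processes}\label{sec:encodings}

List the vertices of $\rT_n$ in lexicographic order as $v_0,\dots,v_{n-1}$. Let $w_0,\dots,w_{2n-2}$ be the contour order: it starts at the root and moves at each step to the first unvisited child of the current vertex, or to its parent if there is no such child. Set $v_n=w_{2n-1}=w_{2n}=\emptyset$. Then
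\[
H_n(i)=|v_i|,\qquad R_n(i)=\ell(v_i),\qquad\widetilde H_n(j)=|w_j|,\qquad\widetilde R_n(j)=\ell(w_j)
\]
for integers $0\le i\le n$ and $0\le j\le2n$, with linear interpolation in between. We recall the elementary identities
\begin{equation}\label{eq:contour}
v_i=w_{2i-|v_i|}\qquad\text{and}\qquad|w_j\wedge w_{j'}|=\min_{[j,j']}\widetilde H_n\quad(j\le j').
\end{equation}
For $i<n$, the time $2i-|v_i|$ is that of the first visit to $v_i$.

To handle the four processes together, for $t\in[0,1)$ and $\eta\ge0$ put
\begin{align*}
V_n(t)&=\{v_{\fl{nt}},\,v_{\fl{nt}+1},\,w_{\fl{2nt}},\,w_{\fl{2nt}+1}\},\\
D_n(\eta)&=\max\{\dist(v,w):v\in V_n(s),\ w\in V_n(t),\ s,t\in[0,1),\ |s-t|\le\eta\}.
\end{align*}
Both $(H_n(nt),R_n(nt))$ and $(\widetilde H_n(2nt),\widetilde R_n(2nt))$ are convex combinations of the points $(|v|,\ell(v))$ with $v\in V_n(t)$.

\begin{lem}\label{lem:tree}
The following statements hold.
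\begin{enumerate}
\item[(i)] $\hgt(\rT_n)=O_\bP(\sqrt n)$.
\item[(ii)] For each $\delta>0$, $\lim_{\eta\downarrow0}\limsup_{n}\p{D_n(\eta)>\delta\sqrt n}=0$. In particular, $D_n(0)=o_\bP(\sqrt n)$.
\item[(iii)] Fix $0<t_1<\dots<t_k<1$ and let $z_a=v_{\fl{nt_a}}$. Then
\[
\Gamma_n:=\left(\frac{|z_a\wedge z_b|}{\sqrt n}\right)_{1\le a,b\le k}\convdist\Gamma:=\left(\frac2\sigma\min_{[t_a\wedge t_b,\,t_a\vee t_b]}\mathbf e\right)_{1\le a,b\le k}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Theorem~\ref{thm:aldous} gives (i). By \eqref{eq:contour}, each element of $V_n(t)$ equals $w_j$ for some $j$ with $|j-2nt|\le\hgt(\rT_n)+2$, and this bound is $o_\bP(n)$. Since $\dist(v,w)=|v|+|w|-2|v\wedge w|$, statements (ii) and (iii) now follow from the second identity in \eqref{eq:contour} and the uniform convergence in Theorem~\ref{thm:aldous}.
\end{proof}

The next definition lets us turn bounds on distances into bounds on locations.

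\begin{dfn}\label{dfn:bad}
Given $n$ and $\eps,\delta,K>0$, call a vertex $v$ of $\bT$ or of $\bT_n$ \emph{bad} if $|v|\le K\sqrt n$ and $v$ has an ancestor $u$ with
\[
|v|-|u|\le\delta\sqrt n\qquad\text{and}\qquad|\ell(v)-\ell(u)|>\eps n^{1/4}.
\]
\end{dfn}

Whether $v$ is bad depends only on $\Phi(v)$. If $v$ and $w$ have height at most $K\sqrt n$ and neither is bad, then comparing each with $v\wedge w$ shows that
\begin{equation}\label{eq:good}
\dist(v,w)\le\delta\sqrt n\quad\Longrightarrow\quad|\ell(v)-\ell(w)|\le2\eps n^{1/4}.
\end{equation}

\subsection{Forests}

For integers $m$ and $j\ge0$, let $\phi_m(j)$ be the probability that $j$ independent copies of $\rT$ have $m$ vertices in total.

\begin{lem}\label{lem:forest}
We have $\phi_n(1)\ge n^{-3/2}/C$, and $\phi_m(j)\le C/m$ for all $m\ge1$ and $j\ge0$. If $m\to\infty$ and $j/\sqrt m\to a\in(0,\infty)$, then $m\phi_m(j)\to a(2\pi\sigma^2)^{-1/2}e^{-a^2/(2\sigma^2)}>0$.
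\end{lem}

\begin{proof}
Let $W$ be a random walk started at $0$ with steps distributed as $\xi-1$. By Theorem~\ref{thm:kemperman}, $m\phi_m(j)=j\p{W_m=-j}$. The first and last claims then follow from Theorem~\ref{thm:llt}. For the upper bound we may take $m\ge2$. Write $W_m=W'+W''$, where $W'$ is the sum of the first $\fl{m/2}$ steps. On $\{W_m=-j\}$ we have $j\le|W'|+|W''|$, so by independence
\[
j\p{W_m=-j}\le\bE|W'|\,\sup_i\p{W''=i}+\bE|W''|\,\sup_i\p{W'=i}.
\]
Each expectation is at most $\sigma\sqrt m$, and each supremum is at most $C/\sqrt m$ by Theorem~\ref{thm:llt}.
\end{proof}

\section{Finite-dimensional distributions}\label{sec:fdd}

\subsection{A change of measure}\label{sec:change}

Fix integers $0=i_0<i_1<\dots<i_k<i_{k+1}=n$. Let $\tau_n$ be the subtree of $\rT_n$ formed by the ancestors of $v_{i_1},\dots,v_{i_k}$. We regard it as an ordered rooted tree in its own right, forgetting the names of its vertices in $\cU$. Each non-leaf vertex $u$ of $\tau_n$ has a \emph{mark} $(d_u,J_u,y_u)$. Here $d_u$ is its number of children in $\rT_n$, the set $J_u\subset\{1,\dots,d_u\}$ records which of these children lie in $\tau_n$, and $y_u\in\R^{d_u}$ is its displacement vector.

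Let $\rt$ be an ordered rooted tree with exactly $k$ leaves $l_1,\dots,l_k$, listed in lexicographic order and distinct from the root. Suppose that each of its other vertices, which we call \emph{internal}, has one child (\emph{unary}) or two children (\emph{binary}). Then there are $k-1$ binary vertices, and on the event $\{\tau_n=\rt\}$ the leaf $l_a$ corresponds to $v_{i_a}$.

We compare the marks with a law $\bQ=\bQ_\rt$ under which they are independent. For a vertex $u$ with $c\in\{1,2\}$ children in $\rt$, set
\[
\bQ\{d_u=d,\ J_u=J,\ y_u\in\cdot\}=\frac{\mu_d\,\nu_d(\cdot)}{\bE\binom{\xi}{c}}\qquad\text{for }J\subset\{1,\dots,d\}\text{ with }|J|=c.
\]
The denominator is $1$ if $c=1$ and $\sigma^2/2$ if $c=2$. For unary $u$, write $J_u=\{j_u\}$ and let $X_u$ be the $j_u$-th entry of $y_u$. Under $\bQ$, the variable $X_u$ has the law of $X$, while $j_u-1$ and $d_u-j_u$ have a common law with mean $\sum_d\mu_d\binom d2=\sigma^2/2$.

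The sets $J_u$ determine an embedding of $\rt$ in $\cU$, and we identify $\rt$ with its image. Call a word \emph{pendant} if it is one of the first $d_u$ children of an internal vertex $u$ and is not itself internal. In particular, $l_1,\dots,l_k$ are pendant. List the pendant words in lexicographic order and cut the list just before each $l_a$. This gives $k+1$ blocks, whose lengths we denote by $L_0,\dots,L_k$. Finally, let $b_a$ be the number of internal vertices that precede $l_a$, set $b_0=0$ and $b_{k+1}=b_k$, and put
\[
n_a=(i_{a+1}-b_{a+1})-(i_a-b_a),\qquad0\le a\le k.
\]
The $L_a$ depend on the marks, but the $n_a$ do not.

\begin{lem}\label{lem:change}
For every measurable set $A$ of markings of $\rt$,
\[
\p{\tau_n=\rt\text{ and its marking lies in }A}=\frac{(\sigma^2/2)^{k-1}}{\phi_n(1)}\,\bE_\bQ\left[\mathbf 1_A\prod_{a=0}^k\phi_{n_a}(L_a)\right].
\]
\end{lem}

\begin{proof}
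Fix the pairs $(d_u,J_u)$, and hence the embedding. In the unconditioned model, the probability that $\xi_u=d_u$ and $Y^{(u)}\in\mathrm dy_u$ for every internal $u$ is $\prod_u\mu_{d_u}\nu_{d_u}(\mathrm dy_u)$. Given these variables, $\rT$ consists of the $b_{k+1}$ internal vertices together with independent copies of $\rT$ rooted at the pendant words. Let $N_a$ be the total size of the copies rooted in block $a$. Then $l_a$ is preceded in $\rT$ by $b_a+N_0+\dots+N_{a-1}$ vertices, and $|\rT|=b_{k+1}+N_0+\dots+N_k$.

Hence the event that $|\rT|=n$ and $l_a=v_{i_a}$ for $1\le a\le k$ is the event that $N_a=n_a$ for $0\le a\le k$. Its conditional probability is $\prod_a\phi_{n_a}(L_a)$. Now integrate over $A$ and divide by $\p{|\rT|=n}=\phi_n(1)$.
\end{proof}

When $k=1$ and $\rt$ is a path with $h$ edges, we have $n_0=i_1-h$ and $n_1=n-i_1$. The bounds in Lemma~\ref{lem:forest} then give the following corollary.

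\begin{cor}\label{cor:one}
For integers $1\le h<i<n$ and Borel sets $B\subset\R^{h+1}$,
\[
\p{|v_i|=h,\ \Phi(v_i)\in B}\le\frac{Cn^{3/2}}{(i-h)(n-i)}\,\p{(S_0,\dots,S_h)\in B}.
\]
\end{cor}

\subsection{The locations of finitely many vertices}

\begin{prop}\label{prop:clt}
In the notation of Lemma~\ref{lem:tree}(iii),
\[
\left(\Gamma_n,\ \big(n^{-1/4}\ell(z_a)\big)_{1\le a\le k}\right)\convdist\left(\Gamma,\ \big(\beta\sqrt{2/\sigma}\,\mathbf r_{t_a}\big)_{1\le a\le k}\right).
\]
\end{prop}

\begin{proof}
Call a symmetric $k\times k$ matrix $\gamma$ \emph{generic} if its diagonal entries are positive, the entries $\gamma_{a,a+1}$ are distinct, and $\gamma_{a,a+1}<\min(\gamma_{a,a},\gamma_{a+1,a+1})$ for $1\le a<k$. This is an open condition. It holds almost surely for $\Gamma$, because $\mathbf e$ is positive on $(0,1)$ and its increments on $[t_1,t_k]$ are absolutely continuous with respect to those of Brownian motion.

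Given $\Gamma$, the limit vector in the statement is centered Gaussian with covariance matrix $\beta^2\Gamma$. By Lemma~\ref{lem:tree}(iii), Skorokhod's representation theorem and bounded convergence, it therefore suffices to prove the following claim. \emph{If $\gamma^n$ are possible values of $\Gamma_n$ converging to a generic matrix $\gamma$, then the conditional law of $(n^{-1/4}\ell(z_a))_a$ given $\Gamma_n=\gamma^n$ converges to the centered Gaussian law with covariance matrix $\beta^2\gamma$.}

Take $i_a=\fl{nt_a}$ in Section~\ref{sec:change}, and note that $\Gamma_n$ determines $\tau_n$. For large $n$ the matrix $\gamma^n$ is generic. So on $\{\Gamma_n=\gamma^n\}$ no $z_a$ is an ancestor of another, and the branch points $z_a\wedge z_{a+1}$ are distinct. This event thus equals $\{\tau_n=\rt\}$ for a tree $\rt=\rt_n$ of the kind considered in Section~\ref{sec:change}, with $|l_a\wedge l_b|=\gamma^n_{a,b}\sqrt n$. By Lemma~\ref{lem:change}, the conditional law of the marks has density $\Theta_n/\bE_\bQ[\Theta_n]$ with respect to $\bQ$, where
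\[
\Theta_n=\prod_{a=0}^kn_a\phi_{n_a}(L_a).
\]

We first show that this density tends to $1$. Set $t_0=0$, $t_{k+1}=1$ and $l_0=l_{k+1}=\emptyset$. Since $\rt$ has $O(\sqrt n)$ vertices, $n_a/n\to t_{a+1}-t_a>0$. Each unary vertex $u$ on the path from $l_a$ to $l_{a+1}$ contributes either $d_u-j_u$ or $j_u-1$ to $L_a$, according to the side of $\rt$ on which the block lies. No other unary vertex contributes. The leaf $l_a$ and the $k-1$ binary vertices add only $O_\bP(1)$, since the law of a binary mark does not depend on $n$.

As $\gamma$ is generic, $\dist(l_a,l_{a+1})/\sqrt n$ has a positive limit. By the law of large numbers, $L_a/\sqrt{n_a}$ therefore converges in $\bQ$-probability to a positive constant. Lemma~\ref{lem:forest} now shows that $\Theta_n$ is uniformly bounded and converges in $\bQ$-probability to a positive constant. Hence $\bE_\bQ\big|\Theta_n/\bE_\bQ[\Theta_n]-1\big|\to0$, and it is enough to prove the claim with the marks distributed according to $\bQ$.

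Fix $\theta\in\R^k$ and, for unary $u$, put $\lambda_u=\sum_{a:\,u\prec l_a}\theta_a$. The binary vertices again contribute only bounded or tight terms, so
\[
\sum_a\theta_a\ell(l_a)=\sum_{u\text{ unary}}\lambda_uX_u+O_\bP(1),\qquad
\sum_{u\text{ unary}}\lambda_u^2=\sum_{a,b}\theta_a\theta_b\,|l_a\wedge l_b|+O(1).
\]
The $\lambda_u$ are bounded, the $X_u$ are independent copies of $X$, and $\log\bE[e^{\mathrm isX}]=-\beta^2s^2/2+o(s^2)$ as $s\to0$. It follows that
\[
\bE_\bQ\bigg[\exp\bigg(\mathrm i\,n^{-1/4}\sum_a\theta_a\ell(l_a)\bigg)\bigg]\longrightarrow\exp\bigg(-\frac{\beta^2}2\sum_{a,b}\theta_a\theta_b\gamma_{a,b}\bigg),
\]
which proves the claim.
\end{proof}

\subsection{Interpolation and the contour order}

Under [A1] alone the spatial processes need not be tight, so we must check separately that the four vertices of $V_n(t)$ have nearly the same location.

\begin{lem}\label{lem:four}
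For each $t\in(0,1)$, we have $\max_{v,w\in V_n(t)}|\ell(v)-\ell(w)|=o_\bP(n^{1/4})$.
\end{lem}

\begin{proof}
Fix $\eps,\delta,K>0$ and take $n$ large. Let $i=\fl{nt}$ and $j=\fl{2nt}$, and let $w$ be whichever of $w_j,w_{j+1}$ is the child of the other. Apply Corollary~\ref{cor:one}, and then \eqref{eq:kolm} to the time-reversed walk. Uniformly over $1\le h\le K\sqrt n$ and $|m-nt|\le K\sqrt n+2$, this gives
\begin{equation}\label{eq:onebad}
\p{|v_m|=h,\ v_m\text{ is bad}}\le\frac{C_t}{\sqrt n}\cdot\frac{\delta}{\eps^2}.
\end{equation}
Summing over $h$, each of $v_i$ and $v_{i+1}$ is bad with probability at most $C_tK\delta/\eps^2$.

The same bound holds for $w$. Indeed, if $w=w_{j+1}$ and $|w|=h$, then $w$ is first visited at time $j+1$, so $w=v_m$ with $m=(j+1+h)/2$. We again sum \eqref{eq:onebad} over $h$, with $m$ now depending on $h$. The case $w=w_j$ reduces to the previous one, with $1-t$ in place of $t$, by reversing the order of the children of every vertex. This operation reverses the contour order. It also reverses the coordinates of each $\nu_d$, which does not change the law of $X$.

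Suppose now that none of $v_i,v_{i+1},w$ is bad, that $\hgt(\rT_n)\le K\sqrt n$, and that $D_n(0)\le\delta\sqrt n$. By \eqref{eq:good}, the locations of these three vertices are within $2\eps n^{1/4}$ of one another. The fourth element of $V_n(t)$ is the parent of $w$, whose location is within $\eps n^{1/4}$ of $\ell(w)$. By Lemma~\ref{lem:tree}(ii), then,
\[
\limsup_n\p{\max_{v,v'\in V_n(t)}|\ell(v)-\ell(v')|>3\eps n^{1/4}}\le\frac{C_tK\delta}{\eps^2}+\limsup_n\p{\hgt(\rT_n)>K\sqrt n}.
\]
Let $\delta\to0$ and then $K\to\infty$, using Lemma~\ref{lem:tree}(i).
\end{proof}

\begin{cor}\label{cor:fdd}
Under \textup{[A1]}, the convergence \eqref{eq:main} holds in the sense of finite-dimensional distributions and of random finite-dimensional distributions.
\end{cor}

\begin{proof}
Both sides of \eqref{eq:main} vanish at times $0$ and $1$, so fix $0<t_1<\dots<t_k<1$. The values $H_n(nt_a)$ and $\widetilde H_n(2nt_a)$ are within $D_n(0)=o_\bP(\sqrt n)$ of $|z_a|$. By Lemma~\ref{lem:four}, $R_n(nt_a)$ and $\widetilde R_n(2nt_a)$ are within $o_\bP(n^{1/4})$ of $\ell(z_a)$. Proposition~\ref{prop:clt} now gives the first statement. For the second, condition on the uniform times and use bounded convergence.
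\end{proof}

\section{Tightness}\label{sec:tight}

From now on we assume [A2$'$] as well as [A1].

\begin{prop}\label{prop:tight}
The processes on the left-hand side of \eqref{eq:main} are tight in $\mathbf C([0,1],\R^4)$.
\end{prop}

The proof has two ingredients. The first is an estimate for the \emph{unconditioned} branching random walk, which we prove in Section~\ref{sec:max}. For $h\in(0,\infty]$ and $x>0$, write
\[
q_h(x)=\p{|\ell(v)|>x\text{ for some }v\in\rT\text{ with }|v|\le h}.
\]

\begin{prop}\label{prop:max}
For every $\lambda>0$, we have $\limsup_{x\to\infty}x^2q_{\lambda x^2}(x)\le C\lambda^2$.
\end{prop}

The second ingredient removes the conditioning. The naive bound costs a factor $1/\phi_n(1)$, of order $n^{3/2}$. For events that are witnessed by a single trajectory, the cost is only $\sqrt n$.

\begin{lem}\label{lem:transfer}
Let $n\ge8$, and let $B$ be a Borel set of trajectories with at most $n/4$ steps. Then
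\[
\p{\Phi(v)\in B\text{ for some }v\in\rT_n}\le C\sqrt n\;\p{\Phi(v)\in B\text{ for some }v\in\rT}.
\]
\end{lem}

\begin{proof}
Let $m=\lceil5n/8\rceil$, so that $n-m\ge n/4$. Explore $\rT$ depth-first, revealing $(\xi_u,Y^{(u)})$ on visiting $u$. Let $E$ be the event that at least $m$ vertices are visited and that one of the first $m$ has its trajectory in $B$. This event is decided after $m$ steps. At that point, the unexplored part of $\rT$ consists of a known number $j\ge0$ of independent copies of $\rT$. By Lemma~\ref{lem:forest},
\[
\p{E\ \big|\ |\rT|=n}\le\frac{\p{E}\,\sup_j\phi_{n-m}(j)}{\phi_n(1)}\le C\sqrt n\,\p{E}.
\]
The same bound holds for the event $E'$ defined by the depth-first exploration that visits children from right to left.

Suppose that $|\rT|=n$ and $\Phi(v)\in B$. The only vertices that come before $v$ in both explorations are its $|v|$ strict ancestors. So the numbers of vertices before $v$ in the two explorations add up to at most $n-1+|v|<5n/4$. One of these numbers is less than $m$, and hence $E$ or $E'$ occurs. Finally, each of $E$ and $E'$ implies that some vertex of $\rT$ has its trajectory in $B$.
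\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight} assuming Proposition~\ref{prop:max}]
Fix $\eps,\delta,K>0$, and put
\[
h=\lceil\delta\sqrt n\rceil,\qquad x=\eps n^{1/4}/2,\qquad\lambda=9\delta/\eps^2,
\]
so that $2h\le\lambda x^2$ for large $n$. Suppose that $\bT$ has a bad vertex $v$, and let $u$ be an ancestor of $v$ as in Definition~\ref{dfn:bad}. Let $z$ be the most recent ancestor of $u$ whose height is a multiple of $h$. Both $u$ and $v$ lie within $2h$ generations of $z$, and at least one of them has a location that differs from $\ell(z)$ by more than $x$.

The expected number of vertices of $\rT$ whose height is a multiple of $h$ and at most $K\sqrt n$ is at most $1+K/\delta$. A union bound over the copies of $\bT$ rooted at these vertices gives
\[
\p{\bT\text{ has a bad vertex}}\le(1+K/\delta)\,q_{\lambda x^2}(x).
\]
For large $n$ we have $K\sqrt n\le n/4$, so Lemma~\ref{lem:transfer} applies. Since $\sqrt n=4x^2/\eps^2$, Proposition~\ref{prop:max} yields
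\begin{equation}\label{eq:nobad}
\limsup_n\p{\bT_n\text{ has a bad vertex}}\le C(1+K/\delta)\,\frac{\delta^2}{\eps^6},
\end{equation}
and the right-hand side tends to $0$ as $\delta\to0$.

Now suppose that $\hgt(\rT_n)\le K\sqrt n$, that $\bT_n$ has no bad vertex, and that $D_n(\eta)\le\delta\sqrt n$. Let $|s-t|\le\eta$. The vertices of $V_n(s)$ and those of $V_n(t)$ differ in height by at most $\delta\sqrt n$ and, by \eqref{eq:good}, in location by at most $2\eps n^{1/4}$. Thus every coordinate on the left-hand side of \eqref{eq:main} has modulus of continuity at most $\max(\delta,2\eps)$ at scale $\eta$.

Given $\eps$, choose $K$ by Lemma~\ref{lem:tree}(i), then $\delta\le\eps$ by \eqref{eq:nobad}, and then $\eta$ by Lemma~\ref{lem:tree}(ii), so that each of the three conditions fails with probability at most $\eps$ for large $n$. As the processes start at $0$, this proves tightness.
\end{proof}

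\section{The maximum spatial location: proof of Proposition~\ref{prop:max}}\label{sec:max}

Everything in this section follows from one inequality. To travel a distance $3x$ without a large jump, a lineage must first travel a distance $x$, and one of its descendants must then do so again.

\begin{lem}\label{lem:recursion}
For all $h,x\in(0,\infty)$,
\[
q_h(3x)\le h\,p(x)+\frac{\beta^2h}{x^2}\,q_h(x).
\]
\end{lem}

\begin{proof}
The expected number of vertices of $\rT$ of height at most $h-1$ is $\fl h$. So the probability that one of them has a child displaced by more than $x$ in absolute value is at most $h\,p(x)$.

Let $\cL$ be the set of $v\in\rT$ such that $|v|\le h$, $|\ell(v)|>x$, and $|\ell(u)|\le x$ for all $u\prec v$. By \eqref{eq:many} and \eqref{eq:kolm},
\[
\bE|\cL|=\p{\max_{i\le h}|S_i|>x}\le\frac{\beta^2h}{x^2}.
\]
Suppose that there is no large displacement as in the first paragraph, and that $|\ell(w)|>3x$ for some $w$ with $|w|\le h$. Then $w$ has an ancestor $v\in\cL$, and $|\ell(v)|\le2x$. Hence the copy of $\bT$ rooted at $v$ leaves $[-x,x]$ within $h$ generations. For each word $v$, that copy is independent of the event $\{v\in\cL\}$. A union bound over $v$ shows that this case has probability at most $\bE|\cL|\,q_h(x)$.
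\end{proof}

\begin{lem}\label{lem:arm}
For all $x>0$, we have $q_\infty(x)\le C/x^2$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:survival} and Lemma~\ref{lem:recursion}, for every $h>0$,
\[
q_\infty(3x)\le\p{\hgt(\rT)>h}+q_h(3x)\le\frac Ch+h\,p(x)+\frac{\beta^2h}{x^2}\,q_\infty(x).
\]
Take $h=ax^2$, where $a>0$ is fixed with $9a\beta^2\le1/2$, and write $f(x)=x^2q_\infty(x)$. Multiplying by $9x^2$ gives
\[
f(3x)\le\frac{9C}a+9a\,x^4p(x)+\frac12f(x)\le A+\frac12f(x)
\]
for some constant $A\ge1$, since $x^4p(x)$ is bounded by [A2$'$]. We have $f\le1$ on $(0,1]$, so by induction $f\le2A$ on $(0,3^m]$ for every $m\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Put $h=\lambda x^2$, $y=x/9$ and $\kappa=\beta^2h/y^2=81\beta^2\lambda$. Apply Lemma~\ref{lem:recursion} twice and then Lemma~\ref{lem:arm}. As $p$ is non-increasing, we obtain
\[
q_h(9y)\le h\,p(y)+\kappa\,q_h(3y)\le(1+\kappa)\,h\,p(y)+\kappa^2q_h(y)\le(1+\kappa)\lambda x^2p(x/9)+\frac{C\lambda^2}{x^2}.
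\]
Multiply by $x^2$ and let $x\to\infty$. The first term tends to $0$ by [A2$'$].
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{Standard results}

Here are the four classical results used above. None of them involves the displacements. In each, $\mu$ has mean $1$ and variance $\sigma^2\in(0,\infty)$, its support has greatest common divisor $1$, and $W_m$ is a sum of $m$ independent copies of $\xi-1$. Since $\mu_0>0$, the law of $\xi-1$ has span $1$.

\begin{thm}[{Aldous \cite[Theorem 23]{Aldous}}]\label{thm:aldous}
As $n\to\infty$, we have $(n^{-1/2}\widetilde H_n(2nt))_{0\le t\le1}\convdist\frac2\sigma\mathbf e$ in $\mathbf C([0,1],\R)$.
\end{thm}

\begin{thm}[Kolmogorov's estimate \cite{KNS}]\label{thm:survival}
As $h\to\infty$, we have $h\,\p{\hgt(\rT)\ge h}\to2/\sigma^2$. In particular, $\p{\hgt(\rT)>h}\le C/h$ for all real $h>0$.
\end{thm}

\begin{thm}[{Kemperman's formula \cite[Chapter 6]{Pitman}}]\label{thm:kemperman}
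For $m\ge1$ and $j\ge0$, we have $\phi_m(j)=\frac jm\p{W_m=-j}$.
\end{thm}

\begin{thm}[{Local limit theorem \cite[Chapter VII, Theorem 1]{Petrov}}]\label{thm:llt}
As $m\to\infty$,
\[
\sup_{i\in\Z}\left|\sqrt m\,\p{W_m=i}-\frac1{\sqrt{2\pi\sigma^2}}\,e^{-i^2/(2\sigma^2m)}\right|\to0.
\]
\end{thm}

\end{document}
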